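\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{A short proof of the near-directed relaxation\\ of the Bermond-Thomassen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bessy, Muis, Sereni, Steiner and Wiederrecht recently showed that minimum out-degree~$2k-1$ forces~$k$
vertex-disjoint cycles in a digraph, provided that each cycle may traverse one arc backwards. This is a sharp
relaxation of the Bermond-Thomassen conjecture.

We give a short, self-contained proof of their theorem. The new step uses a vertex of large \emph{in}-degree
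to find~$k-1$ such cycles that leave four vertices uncovered. With four spare vertices instead of three, a
single exchange with one triangle replaces the weighted count and the case analysis of the original proof.
\end{abstract}

\section{Introduction}

How large must the degrees of a graph be to force many vertex-disjoint cycles? For undirected graphs the
answer is the theorem of Corr\'adi and Hajnal~\cite{CH}: on at least~$3k$ vertices, minimum degree~$2k$
yields~$k$ such cycles. Enomoto~\cite{Eno} and Wang~\cite{Wan} extended this to a condition on degree sums,
and Kierstead, Kostochka and Yeager~\cite{KKY} described the exceptions that appear at minimum degree~$2k-1$.

For directed cycles in a digraph~$D$, the relevant parameter is the minimum out-degree~$\delta^+(D)$, and the
expected answer dates from~$1981$.

\begin{conjecture}[Bermond and Thomassen~\cite{BT}]
If~$k\ge 1$ and~$\delta^+(D)\ge 2k-1$, then the digraph~$D$ has~$k$ vertex-disjoint directed cycles.
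\end{conjecture}

The cases~$k=2$ and~$k=3$ are due to Thomassen~\cite{Tho} and to Lichiardopol, P\'or and Sereni~\cite{LPS},
and the case of tournaments to Bang-Jensen, Bessy and Thomass\'e~\cite{BBT}. In general, Alon~\cite{Alo}
showed that out-degree~$64k$ suffices, and Buci\'c~\cite{Buc} lowered this to~$18k$. In recent preprints,
Bang-Jensen, Wang and Wang~\cite{BWW} reach~$(2+o(1))k$, and Ai and Yi~\cite{AY} prove the conjecture
for~$k\ge 10^{9000}$.

This note concerns a relaxation that holds for every~$k$. A cycle in a digraph is \emph{near-directed} if
reversing at most one of its arcs turns it into a directed cycle. Answering a question of Cames van Batenburg,
Bessy, Muis, Sereni, Steiner and Wiederrecht obtained the following result.

\begin{theorem}[\cite{BMSSW}]\label{thm:main}
If~$k\ge 1$ and~$\delta^+(D)\ge 2k-1$, then the digraph~$D$ has~$k$ vertex-disjoint near-directed cycles.
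\end{theorem}

\noindent The bound cannot be lowered, as the complete digraph on~$2k-1$ vertices has no room for~$k$ disjoint
cycles.

The proof in~\cite{BMSSW}, to our knowledge the only earlier one that covers every~$k$, adapts Enomoto's
method. It takes an extremal family of~$k-1$ cycles and shows that the uncovered vertices induce a directed
path on at least three vertices. Most of the work comes afterwards. A weighted degree count selects a second
triangle of the family in addition to a first one, and a case analysis leads to one of five forbidden
configurations. We show that this work can be avoided, because the path always has at least \emph{four}
vertices. Indeed, a minimal counterexample has no antiparallel arcs, so one of its vertices has at
least~$4k-2$ neighbors, and this vertex can be used to shorten a cycle. The first and last arcs of the path
are then disjoint, and together with a single triangle they give two disjoint cycles.

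\paragraph*{Notation and Terminology.}
Digraphs are finite and non-empty, without loops or parallel arcs. Two antiparallel arcs form a directed cycle
of length~$2$. If~$(u,v)$ is an arc, then~$u$ \emph{sees}~$v$, and~$u$ and~$v$ are \emph{adjacent}, or
\emph{neighbors} of each other. We write~$D[X]$ for the subdigraph induced by~$X$, and~$|C|$ for the length of
a cycle~$C$. If~$a$ precedes~$b$ on a directed path~$Q$, then~$Q[a,b]$ is the subpath from~$a$ to~$b$. A
\emph{triangle} is a cycle of length~$3$ with any orientation. All triangles are near-directed.

Every near-directed cycle has a spanning directed path. Conversely, a directed path on at least three vertices
whose ends are adjacent closes up to a near-directed cycle. In particular, a vertex outside a directed
path~$Q$ that sees two vertices~$a$ and~$b$ of~$Q$ forms a near-directed cycle with~$Q[a,b]$. These facts give
two ways to shorten a cycle.

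\begin{observation}\label{obs}
Let~$C$ be a near-directed cycle in a digraph~$D$, and let~$v\in V(D)\setminus V(C)$.
\begin{enumerate}[label=(\roman*)]
\item\label{obs:nbr} If~$v$ has~$d\ge 3$ neighbors on~$C$, then~$D[V(C)\cup\{v\}]$ has a near-directed cycle
of length at most~$|C|-(d-3)$.
\item\label{obs:out} If~$v$ sees three vertices of~$C$ and~$|C|\ge 4$, then~$D[V(C)\cup\{v\}]$ has a
near-directed cycle shorter than~$C$.
\end{enumerate}
\end{observation}

\begin{proof}
Let~$Q$ be a spanning directed path of~$C$.

For~\ref{obs:nbr}, let~$a,b,c$ be the first three neighbors of~$v$ along~$Q$. If~$v$ sees~$b$, take~$v$
followed by~$Q[b,c]$. Otherwise~$b$ sees~$v$, and we take~$Q[a,b]$ followed by~$v$. Either way we have a
directed path with adjacent ends. The resulting cycle uses~$v$ and omits~$d-2$ neighbors of~$v$ on~$C$, so its
length is at most~$|C|+1-(d-2)$.

For~\ref{obs:out}, let~$v$ see~$a,b,c$, in this order along~$Q$. The near-directed cycles that~$v$ forms
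with~$Q[a,b]$ and with~$Q[b,c]$ have total length at most~$|C|+3<2|C|$, so one of them is shorter than~$C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The removal of antiparallel arcs, the extremal choice of the cycles, Observation~\ref{obs}\ref{obs:out} and
Claims~\ref{c:triangle} and~\ref{c:path} follow~\cite[Claims~1, 4 and~5]{BMSSW}, and we prove them in full.
The new ingredient is Claim~\ref{c:four}, which rests on Observation~\ref{obs}\ref{obs:nbr}. It allows the
last two paragraphs of the proof to take the place of~\cite[Claims~6--13]{BMSSW}. The exchange in those
paragraphs is of a kind familiar from undirected cycle packing, where the difficult case is likewise a
remainder on three vertices; see for instance~\cite[Section~2]{KKY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on~$k$. A digraph without a sink has a directed cycle, which settles~$k=1$. Let~$k\ge 2$, and
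suppose that~$D$ is a counterexample. By a \emph{packing} we mean a family of~$k-1$ vertex-disjoint
near-directed cycles in~$D$.

Deleting any two vertices of~$D$ leaves a digraph of minimum out-degree at least~$2(k-1)-1$. By induction, any
two vertices are therefore avoided by some packing. It follows that~$D$ has no antiparallel arcs, since they
would form a $k$-th cycle.

\begin{claim}\label{c:four}
Some packing leaves at least four vertices uncovered.
\end{claim}

\begin{proof}
The average in-degree of~$D$ equals its average out-degree, so some vertex~$u$ has in-degree at least~$2k-1$.
As there are no antiparallel arcs, $u$ has at least~$4k-2$ neighbors. Take a packing that avoids~$u$ and one
other vertex, and let~$s\ge 2$ be the number of vertices it leaves uncovered. We may assume
that~$s\in\{2,3\}$. The~$k-1$ cycles contain at least
\[
(4k-2)-(s-1)=4(k-1)+(3-s)
\]
neighbors of~$u$. Hence one of the cycles contains at least five of them if~$s=2$, and at least four if~$s=3$.
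By Observation~\ref{obs}\ref{obs:nbr}, we can use~$u$ to shorten this cycle by at least two in the first case,
and by at least one in the second. The new packing leaves at least four vertices uncovered.
\end{proof}

Now choose a packing~$\mathcal C$, with set of uncovered vertices~$X$, and a directed path~$P$ in~$D[X]$, so that
\begin{enumerate}[label=(\arabic*)]
\item\label{o:X} $X$ is as large as possible; and
\item\label{o:P} subject to~\ref{o:X}, $P$ is as long as possible.
\end{enumerate}
Then~$|X|\ge 4$ by Claim~\ref{c:four}. Since~$D$ is a counterexample, $D[X]$ has no near-directed cycle. In
particular, the only arcs between vertices of~$P$ are the arcs of~$P$.

\begin{claim}\label{c:triangle}
If~$Y\subseteq X$ and fewer than~$|Y|$ arcs have their tail in~$Y$ and their head in~$X$, then some triangle
of~$\mathcal C$ receives more than~$2|Y|$ arcs from~$Y$.
\end{claim}

\begin{proof}
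More than~$(2k-1)|Y|-|Y|=2|Y|(k-1)$ arcs go from~$Y$ to the cycles of~$\mathcal C$, so some~$T\in\mathcal C$
receives more than~$2|Y|$ of them. Thus a vertex of~$Y$ sees three vertices of~$T$. If~$|T|\ge 4$, then
Observation~\ref{obs}\ref{obs:out} lets us replace~$T$ by a shorter cycle, contrary to~\ref{o:X}.
\end{proof}

\begin{claim}\label{c:path}
The path~$P$ covers~$X$.
\end{claim}

\begin{proof}
Otherwise, the acyclic digraph~$D[X\setminus V(P)]$ has a sink~$y$. This vertex sees at most one vertex
of~$P$, as~$D[X]$ has no near-directed cycle. The last vertex~$x$ of~$P$ sees no vertex of~$P$, and
by~\ref{o:P} it sees no other vertex of~$X$. By Claim~\ref{c:triangle}, some triangle~$T\in\mathcal C$
therefore receives at least five of the six possible arcs from~$\{x,y\}$. We can thus write~$V(T)=\{a,b,c\}$
so that~$x$ sees~$a$, and~$y$ sees~$b$ and~$c$. Replacing~$T$ by the triangle~$ybc$ keeps the number of
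uncovered vertices the same and allows us to extend~$P$ by the arc~$(x,a)$, contrary to~\ref{o:P}.
\end{proof}

So~$D[X]$ is a directed path~$x_1x_2\dots x_t$ with~$t\ge 4$. The four distinct
vertices~$x_1,x_2,x_{t-1},x_t$ send exactly three arcs to~$X$, so by Claim~\ref{c:triangle} they send at least
nine arcs to some triangle~$T\in\mathcal C$. One of the two adjacent pairs~$\{x_1,x_2\}$
and~$\{x_{t-1},x_t\}$ sends at least five of these arcs. Call this pair~$\{p,q\}$, where~$p$ sees all of~$T$,
and call the other pair~$\{p',q'\}$. We now find two disjoint triangles, labelling~$V(T)=\{a,b,c\}$ as
convenient.

If~$p'$ and~$q'$ both see some~$a\in V(T)$, take the triangles~$p'q'a$ and~$pbc$. Otherwise~$\{p',q'\}$ sends
at most three arcs to~$T$, so it sends exactly three and~$\{p,q\}$ sends all six. Then one of~$p'$ and~$q'$,
say~$p'$, sees two vertices~$b$ and~$c$ of~$T$, and we take the triangles~$pqa$ and~$p'bc$. In both cases, the
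two triangles and the~$k-2$ cycles of~$\mathcal C\setminus\{T\}$ are~$k$ vertex-disjoint near-directed cycles
in~$D$. This contradiction proves the theorem.
\end{proof}

\paragraph*{AI Disclosure.} This note was written by an AI system, which also found the simplification it
presents.

\end{document}
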